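\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shi}{\mathcal{I}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\shz}{\mathcal{Z}}
\newcommand{\nil}{\mathfrak{n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\title[The formal principle for Lagrangian submanifolds]
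{On the formal principle for complex Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a compact Lagrangian submanifold of a holomorphic symplectic
manifold. We show that the formal neighborhood of $L$, together with its
symplectic form, need not determine the analytic neighborhood. This
happens inside projective hyperk\"ahler manifolds of every dimension
$2n\geq 4$. We also show that a formal Weinstein normal form does not
imply an analytic one, and we construct Lagrangian and Legendrian
embeddings of a Fano fourfold which violate the formal principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $L$ be a compact submanifold of a complex manifold $X$. A question
going back to Grauert~\cite{Gra62} asks whether the germ of $X$ along $L$
is determined by its formal completion. When it is, one says that the
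formal principle holds. This is the case under negativity or positivity
assumptions on the normal bundle (see~\cite{Gra62,CG81}), and for
submanifolds that move enough (see~\cite{Hir81,Hwa19}). The first
counterexample, an elliptic curve in a surface, is due to
Arnold~\cite{Arn76}. Counterexamples in projective surfaces were recently
obtained in~\cite{FT26}.

We consider this question when $X$ is symplectic and $L$ is Lagrangian.
For curves the answer is positive. Indeed, according to its genus, a
smooth curve in a symplectic surface is contractible, or a fiber of an
elliptic fibration, or has positive normal bundle. In higher dimension,
the deformations of a compact K\"ahler Lagrangian are
unobstructed~\cite{Voi92}, and a Lagrangian torus has trivial normal
bundle. So the tori of~\cite{Arn76,IP79}, whose normal bundles are flat
and not torsion, are never Lagrangian. Moreover, by~\cite{AV24} a
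contractible Lagrangian has the same germ as the zero section of its
cotangent bundle. To our knowledge it was not known whether the formal
principle holds for all compact K\"ahler Lagrangians.

\medskip

We prove that it fails in every dimension $\dim L=n\geq2$. There is a
projective hyperk\"ahler manifold $X$ of $K3^{[n]}$-type, with a
Lagrangian submanifold $L$, and a symplectic manifold $X'\supset L$, such
that the two germs are formally symplectomorphic but not biholomorphic
(Theorem~\ref{th:HK}). Here $L$ is a projective bundle over an elliptic
curve. It moves in a one-parameter family, and the statement applies to
all but countably many members, with no Diophantine condition.

We also prove that the failure can occur for the zero section of a
cotangent bundle (Theorem~\ref{th:W}). Thus the holomorphic Weinstein
neighborhood theorem has obstructions that are invisible at every finite
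order. Finally, the failure does not require a fundamental group: it
occurs for the product of a cubic surface with $\PP^1\times\PP^1$
(Theorem~\ref{th:Fano}), and this example lifts to a Legendrian one
(Theorem~\ref{th:Leg}).

\medskip

The method is the same in all cases. We build the germ $(X,L)$ from a
Hamiltonian system, in such a way that functions near $L$ are first
integrals. Starting from an integrable system with a torus symmetry, we
add a perturbation whose weights lie in an open half-space. Such a
perturbation is formally removable, yet it can destroy a holomorphic
first integral.

Several ingredients are classical. Suspending a germ of map over an
elliptic curve is Arnold's construction. The use of accumulating
resonances against first integrals is Poincar\'e's argument~\cite{Poi92}
(see also~\cite{Sie54,IP79}). The normal form of \S\ref{sse:fiber} is a
variant of the description of semistable Lagrangian fibrations
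in~\cite{HO16}.

Two limitations should be noted. The germs $X'$ are obtained by analytic
gluing, and we do not claim that they are algebraic. Also, all our
examples are uniruled, and we prove nothing about Lagrangians that are
not.

\medskip

Here is the plan of the paper.

In section~\ref{se:formal} we fix notation and show that perturbations of
positive weight are formally trivial.

In section~\ref{se:susp} we study symplectic neighborhoods of projective
bundles over elliptic curves.

In section~\ref{se:HK} we find such neighborhoods in moduli spaces of
sheaves on K3 surfaces.

In section~\ref{se:Fano} we construct the Fano example by symplectic
reduction, and lift it to a contact manifold.

\section{Germs and formal normal forms}\label{se:formal}

We introduce the invariant that will distinguish our germs, and then
prove the formal statement on which all the constructions rest.

\subsection{The formal principle}

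Let $L$ be a connected closed submanifold of a complex manifold $X$, with
ideal $\shi$. Set $\widehat\sho=\varprojlim\sho_X/\shi^d$, a sheaf on
$L$. Its global sections are called formal functions. Two germs $(X,L)$
and $(X',L')$ are formally isomorphic if the corresponding formal complex
spaces are isomorphic. If $X$ and $X'$ are symplectic and the isomorphism
respects the symplectic forms, we call it a formal symplectomorphism.

\begin{definition}
The germ $(X,L)$ satisfies the formal principle if every germ formally
isomorphic to it is biholomorphic to it.
\end{definition}

This is the weakest version of the principle, since the biholomorphism is
not required to approximate a given formal isomorphism.

Denote by $r(X,L)$ the largest integer $r$ for which there are
holomorphic functions $F_1,\dots,F_r$ near $L$ with
$dF_1\wedge\cdots\wedge dF_r\neq0$ as a germ along $L$. It depends only
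on the biholomorphism class of $(X,L)$.

\subsection{Toric cotangent bundles}\label{sse:toric}

Let $N$ be a product of copies of $\C^\times$ and of projective spaces,
with $\dim N=n$. It contains a dense torus $\T=(\C^\times)^n$. We choose
the coordinates $x_1,\dots,x_n$ of $\T$ so that the standard affine
coordinates of each projective factor are among the $x_i^{-1}$.

Set $M=T^*N$, and let $\mu_i$ be the symbol of $x_i\partial_{x_i}$. On
$T^*\T$ the canonical $1$-form is $\theta=\sum\mu_i\,dx_i/x_i$. The
Hamiltonian field of a function $F$ and the Poisson bracket are
\[
\xi_F=\sum_i\bigl((\partial_{\mu_i}F)\,x_i\partial_{x_i}
-(x_i\partial_{x_i}F)\,\partial_{\mu_i}\bigr),\qquad
\{F,F'\}=\xi_FF'.
\]
We write $\phi_F$ for the time-one flow of $\xi_F$. Formal functions on
$M$ are taken along the zero section $N$. Restricted to $\T$, such a
function has a Laurent expansion
$\sum_{\gamma\in\Z^n}x^\gamma a_\gamma(\mu)$ with
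$a_\gamma\in\C[[\mu]]$, and is determined by it. We call
$x^\gamma a_\gamma$ its component of weight $\gamma$.

Let $P\in\C\{\mu\}$ with $P(0)=0$, and set
\[
\partial_\gamma P=\sum_i\gamma_i\,\partial_{\mu_i}P,\qquad
t(\mu)=\bigl(\exp\partial_{\mu_1}P,\dots,\exp\partial_{\mu_n}P\bigr)\in\T.
\]
Then $\phi_P$ is defined near $N$, and $\phi_P(x,\mu)=(t(\mu)x,\mu)$.
On the component of weight $\gamma$,
\begin{equation}\label{eq:mult}
\xi_P\text{ is multiplication by }\partial_\gamma P,\qquad
\phi_P^*\text{ is multiplication by }t(\mu)^\gamma .
\end{equation}

Set $e_i=x_i$ if $x_i$ is the coordinate of a factor $\C^\times$, and
$e_i=x_i\mu_i$ otherwise. In the second case $e_i$ is the symbol of
$x_i^2\partial_{x_i}$, which is a translation in the affine chart. Hence
all the $e_i$ are holomorphic on $M$. They satisfy
\begin{equation}\label{eq:comm}
\{e_i,e_j\}=0,\qquad\{\mu_i,e_j\}=\delta_{ij}e_j.
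\end{equation}

\begin{definition}
A subset $\Gamma\subset\Z^n$ is a positive semigroup if it is closed
under addition and satisfies the following conditions.
\begin{itemize}
\item[(i)] For $\gamma\in\Gamma$, the monomial
$e^\gamma=\prod e_i^{\gamma_i}$ is holomorphic on $M$, and its degree
$|\gamma|$ along the fibers of $M\to N$ is at least $2$.
\item[(ii)] Only finitely many elements of $\Gamma$ have a given degree.
\end{itemize}
\end{definition}

For such $\Gamma$, let $\nil$ be the space of formal functions
$\sum_{\gamma\in\Gamma}F_\gamma(\mu)e^\gamma$, with
$F_\gamma\in\C[[\mu]]$.

\begin{lemma}\label{lem:coef}
Assume that $F=F_0(\mu)+\sum_\gamma F_\gamma(\mu)e^\gamma$ belongs to
$\C[[\mu]]\oplus\nil$ and is holomorphic near $N$. Then $F_0$ and all the
$F_\gamma$ converge on a common polydisc.
\end{lemma}

\begin{proof}
For some polydisc $\Delta$, the function $F$ is holomorphic near
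$\{|x_i|=1\text{ for all }i\}\times\Delta$. Its Laurent coefficients are
therefore holomorphic on $\Delta$. Each of them is the product of
$F_\gamma$ by a monomial in $\mu$.
\end{proof}

\subsection{Removing positive weights}

Let $\shi$ be the ideal of $N$, and let $\nil_d\subset\nil$ consist of
the elements vanishing to order at least $d$ along $N$. Thus
$\nil=\nil_2$. From \eqref{eq:comm} and
$\{\shi^d,\shi^{d'}\}\subset\shi^{d+d'-1}$ we get
\[
\{\nil_d,\nil_{d'}\}\subset\nil_{d+d'-1},\qquad
\{\C[[\mu]],\nil_d\}\subset\nil_d .
\]
By the Campbell--Hausdorff formula, the operators $\exp\xi_B$ with
$B\in\nil$ form a group $G$, complete for the filtration by the $\nil_d$.
Its elements are formal symplectomorphisms of $(M,N)$ inducing the
identity on $N$. We view them as automorphisms of $\widehat\sho$. For
$g\in G$ and $F_0\in\C[[\mu]]$ one has $gF_0\in F_0+\nil$.

\begin{lemma}\label{lem:remove}
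Let $K\in\nil$.
\begin{itemize}
\item[(i)] If $t(0)^\gamma\neq1$ for all $\gamma\in\Gamma$, there is
$g\in G$ with $\phi_P^*\exp\xi_K=g\,\phi_P^*\,g^{-1}$.
\item[(ii)] If $\partial_\gamma P(0)\neq0$ for all $\gamma\in\Gamma$,
there is $g\in G$ with $P+K=gP$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $K\in\nil_d$, with $d\geq2$.

In case (i), set $\Phi=\phi_P^*$. By \eqref{eq:mult}, the operator
$1-\Phi^{-1}$ multiplies each component by a unit of $\C[[\mu]]$. So
there is $B\in\nil_d$ with $B-\Phi^{-1}B=K$. Then
\begin{align*}
\exp(\xi_B)\,\Phi\exp(\xi_K)\exp(-\xi_B)
&=\Phi\exp(\xi_{\Phi^{-1}B})\exp(\xi_K)\exp(-\xi_B)\\
&=\Phi\exp(\xi_{K'})
\end{align*}
for some $K'\in\nil_{2d-1}$.

In case (ii), there is likewise $B\in\nil_d$ with $\{P,B\}=K$. Then
$\exp(\xi_B)(P+K)=P+K'$ for some $K'\in\nil_{2d-1}$.

Since $2d-1>d$, in both cases we can iterate and pass to the limit in $G$.
\end{proof}

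\section{Projective bundles over elliptic curves}\label{se:susp}

We now divide $M$ by a germ of symplectomorphism, and describe two ways
in which a formally trivial perturbation reduces the number of
holomorphic functions. In this section and the next,
$N=\C^\times\times\PP^{n-1}$ with $n\geq2$, and $x_1$ is the coordinate of
$\C^\times$.

\subsection{Suspensions}

An element $t\in\T$ is called resonant if $t^\gamma=1$ for some
$\gamma\in\Z^n\setminus\{0\}$. If $|t_1|\neq1$, then
\[
L_t=N/t^\Z\simeq\PP(\sho\oplus\lambda_2\oplus\cdots\oplus\lambda_n)
\]
is a projective bundle over the elliptic curve $\C^\times/t_1^\Z$. Here
$\lambda_i$ is the line bundle of degree zero with constant multiplier
$t_i^{-1}$. Every projectivized sum of line bundles of the same degree
on an elliptic curve has this form. The element $t$ is non-resonant if
and only if $\lambda_2,\dots,\lambda_n$ are $\Z$-linearly independent in
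$\Pic^0$. By the Krull--Schmidt theorem, this depends only on the
manifold $L_t$, which we then also call non-resonant.

Let $P\in\C\{\mu\}$ satisfy $P(0)=0$ and $|t_1(0)|\neq1$. Let $\Gamma$ be
a positive semigroup, and let
\[
K=\sum_{\gamma\in\Gamma}c_\gamma e^\gamma,\qquad c_\gamma\in\C,
\]
converge near $N$. Since $\xi_K$ vanishes on $N$, the flow $\phi_K$ is
defined near $N$ and fixes it pointwise. So $\phi_K\circ\phi_P$ is a
symplectomorphism of the germ $(M,N)$ which acts on $N$ as $t(0)$, hence
freely and properly.

\begin{definition}
We denote by $X_{P,K}$ the quotient of the germ $(M,N)$ by
$\phi_K\circ\phi_P$. It is a germ of symplectic manifold along the
compact Lagrangian submanifold $L=L_{t(0)}$. We set $X_P=X_{P,0}$.
\end{definition}

Holomorphic (resp.\ formal) functions on $X_{P,K}$ are the invariant
holomorphic (resp.\ formal) functions on $(M,N)$. In particular the
$\mu_i$ descend to $X_P$, so that
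\begin{equation}\label{eq:rn}
r(X_P,L)\geq n.
\end{equation}

Consider the $\C^n$-valued function
$\kappa=\sum_\gamma c_\gamma\gamma\,e^\gamma$.

\begin{lemma}\label{lem:inv}
Assume that $t(0)$ is non-resonant.
\begin{itemize}
\item[(i)] The germs $(X_{P,K},L)$ and $(X_P,L)$ are formally
symplectomorphic.
\item[(ii)] The formal functions on $X_{P,K}$ are the series
$F_0(\hat\mu)$ with $F_0\in\C[[\mu]]$. Here
$\hat\mu=\mu+\sum_{\gamma\in\Gamma}u_\gamma(\mu)e^\gamma$, and the
$u_\gamma\in\C[[\mu]]^n$ are the unique solution of
\begin{equation}\label{eq:rec}
\sum_\gamma(t^{-\gamma}-1)\,u_\gamma e^\gamma
=-\kappa+\sum_\gamma\bigl(u_\gamma(\mu-\kappa)-u_\gamma(\mu)\bigr)e^\gamma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
One has $(\phi_K\circ\phi_P)^*=\phi_P^*\exp\xi_K$. The element $g$ of
Lemma~\ref{lem:remove}~(i) therefore descends to the quotients, which
gives (i).

By \eqref{eq:mult} and non-resonance, the formal invariants of $\phi_P^*$
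form the ring $\C[[\mu]]$. Hence those of $(\phi_K\circ\phi_P)^*$ are the
series $gF_0=F_0(\hat\mu)$, where $\hat\mu=g\mu$. By \eqref{eq:comm} we
have $\phi_K^*e^\gamma=e^\gamma$ and $\phi_K^*\mu=\mu-\kappa$. So the
equality $\phi_K^*\hat\mu=(\phi_P^*)^{-1}\hat\mu$ is exactly
\eqref{eq:rec}. It determines the $u_\gamma$ by induction on $|\gamma|$.
\end{proof}

\subsection{The Weinstein normal form}

The first way to lose a function uses small divisors.

\begin{theorem}\label{th:W}
For every $n\geq2$ there are a projective manifold $L$ of dimension $n$
and a Lagrangian embedding $L\subset X'$ such that $(X',L)$ is formally
symplectomorphic, but not biholomorphic, to $(T^*L,L)$.
\end{theorem}

\begin{proof}
Choose $t_2$ of modulus one, not a root of unity, such that
\[
\liminf_{k\to\infty}|t_2^k-1|^{1/k}=0.
\]
Let $t_1,t_3,\dots,t_n$ be distinct prime numbers. Then $t$ is
non-resonant. For $P=\sum\mu_i\log t_i$, the map $\phi_P$ is the
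cotangent lift of $t$. Hence $X_P$ is the germ of $T^*L$ along
$L=L_t$.

Take $K=\sum_{k\geq2}e_2^k/k$ and $X'=X_{P,K}$. The solution of
\eqref{eq:rec} is given by $\hat\mu_i=\mu_i$ for $i\neq2$ and
\[
\hat\mu_2=\mu_2+u(e_2),\qquad
u(y)=\sum_{k\geq2}\frac{y^k}{1-t_2^{-k}}.
\]
The series $u$ diverges. Suppose that $F=F_0(\hat\mu)$ is holomorphic.
Since $e_2=x_2\mu_2$, at $x=(1,\dots,1)$ we have
\[
\partial_{x_2}F=\mu_2\,u'(\mu_2)\,(\partial_{\mu_2}F_0)(\hat\mu),\qquad
\mu_2\partial_{\mu_2}F-\partial_{x_2}F=\mu_2\,(\partial_{\mu_2}F_0)(\hat\mu).
\]
If $\partial_{\mu_2}F_0\neq0$, then $u'(\mu_2)$ is a quotient of two
convergent series. As $\C[[\mu]]$ is faithfully flat over $\C\{\mu\}$, it
converges, which is absurd. So $F$ depends only on the $\mu_i$ with
$i\neq2$, and $r(X',L)<n$. We conclude by \eqref{eq:rn} and
Lemma~\ref{lem:inv}~(i).
\end{proof}

\subsection{Accumulating resonances}

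The second way requires no estimate on the small divisors. A point $b$
near $0\in\C^n$ is called resonant if $t(b)$ is.

\begin{proposition}\label{pro:res}
Assume that $0$ is not resonant, but is a limit of resonant points. Then
there is $K$ such that $r(X_{P,K},L)<n$. In particular, $(X_{P,K},L)$ is
formally symplectomorphic, but not biholomorphic, to $(X_P,L)$.
\end{proposition}

\begin{proof}
Fix a polydisc $\Delta$ on which $P$ is holomorphic and $|t_1|\neq1$, and
a constant $C$ such that $|\log|t_j||\leq C\,|\log|t_1||$ on $\Delta$ for
all $j$.

\smallskip\noindent (a) We first choose a sequence of resonant points.
For $j\geq2$, there are unique $\alpha_j,\beta_j\in\R$ such that
\[
\ell_j=\partial_{\mu_j}P-\alpha_j\,\partial_{\mu_1}P-2\pi i\beta_j
\]
vanishes at $0$. If all the $\ell_j$ vanished identically, then
$t(b)^\gamma=1$ would be equivalent to
$\gamma_1+\sum\alpha_j\gamma_j=0$ and $\sum\beta_j\gamma_j\in\Z$. These
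conditions do not involve $b$, contrary to our assumption. After
renumbering, we may thus assume $\ell_2\neq0$.

Choose countably many lines through $0$, with dense union, on each of
which $\ell_2$ is not identically zero. Approximate $\alpha_2$ and
$\beta_2$ by rational numbers. By Hurwitz's theorem, each line contains
points $b$ arbitrarily close to $0$ such that
\[
t_1(b)^m\,t_2(b)^k=1\qquad\text{for some }m\in\Z,\ k\geq1.
\]
Let $k(b)$ be the smallest such $k$, and $m(b)$ the corresponding $m$.
Then $|m(b)|\leq Ck(b)$. Since $0$ is not resonant, $b\neq0$ and
$k(b)\to\infty$ as $b\to0$. We can therefore choose a sequence
$b_\nu\to0$ of such points in $\Delta$, visiting each of our lines
infinitely often, with $2\leq k(b_1)<k(b_2)<\cdots$. By construction,
\begin{equation}\label{eq:uniq}
\text{an element of $\C\{\mu\}$ vanishing at $b_\nu$ for all $\nu\gg0$ is zero.}
\end{equation}

\smallskip\noindent (b) We now choose $K$. Set
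\[
\Gamma=\{(m,k,0,\dots,0)\in\Z^n;\ k\geq2,\ |m|\leq Ck\}.
\]
This is a positive semigroup, and the degree of an element is $k$. Set
$\gamma_\nu=(m(b_\nu),k(b_\nu),0,\dots,0)$. For any
$c_{\gamma_\nu}\in\{0,1\}$, the series
$K=\sum_\nu c_{\gamma_\nu}e^{\gamma_\nu}$ converges on the neighborhood
of $N$ given by $|e_2|<\min(|x_1|,|x_1|^{-1})^C$.

The coefficient of $e^\gamma$ in \eqref{eq:rec} reads
\begin{equation}\label{eq:rec2}
(t^{-\gamma}-1)\,u_\gamma=-c_\gamma\gamma+R_\gamma .
\end{equation}
Here $R_\gamma$ is a finite linear combination of derivatives of the
$u_{\gamma'}$ with $|\gamma'|<|\gamma|$, whose coefficients involve only
the $c_{\gamma'}$ with $|\gamma'|<|\gamma|$. By induction, $u_\gamma$ is
meromorphic on $\Delta$. It is holomorphic at any point where
$t^{\gamma'}\neq1$ for all $\gamma'\in\Gamma$ with
$|\gamma'|\leq|\gamma|$.

By minimality of $k(b_\nu)$, the $u_{\gamma'}$ with
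$|\gamma'|<|\gamma_\nu|$ are holomorphic at $b_\nu$. So is
$R_{\gamma_\nu}$, which depends only on
$c_{\gamma_1},\dots,c_{\gamma_{\nu-1}}$. We can thus choose
$c_{\gamma_\nu}\in\{0,1\}$ inductively in such a way that
\[
v_\nu=R_{\gamma_\nu}(b_\nu)-c_{\gamma_\nu}\gamma_\nu\neq0 .
\]

\smallskip\noindent (c) Let $F$ be a holomorphic function on $X_{P,K}$.
By Lemma~\ref{lem:inv},
$F=F_0(\hat\mu)=F_0+\sum F_\gamma e^\gamma$. By Lemma~\ref{lem:coef},
$F_0$ and the $F_\gamma$ converge on a polydisc $\Delta'\subset\Delta$.
Taylor's formula gives
\[
F_\gamma=dF_0(u_\gamma)+S_\gamma,
\]
where $S_\gamma$ is a polynomial in the derivatives of $F_0$ and in the
$u_{\gamma'}$ with $|\gamma'|<|\gamma|$. This identity holds in
$\C[[\mu]]$, hence between meromorphic functions on $\Delta'$. Take
$\gamma=\gamma_\nu$ with $b_\nu\in\Delta'$, multiply by $t^{-\gamma}-1$,
and evaluate at $b_\nu$. As $F_\gamma$ and $S_\gamma$ are holomorphic
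there, \eqref{eq:rec2} yields
\[
(dF_0)_{b_\nu}(v_\nu)=0 .
\]

Let now $F^1,\dots,F^n$ be holomorphic functions on $X_{P,K}$. For
$\nu\gg0$, the $n$ covectors $(dF^i_0)_{b_\nu}$ kill the same nonzero
vector of $\C^n$. By \eqref{eq:uniq} we get
$dF^1_0\wedge\cdots\wedge dF^n_0=0$. Substituting $\hat\mu$ for $\mu$
gives $dF^1\wedge\cdots\wedge dF^n=0$, so that $r(X_{P,K},L)<n$. The last
assertion follows from \eqref{eq:rn} and Lemma~\ref{lem:inv}~(i).
\end{proof}

\section{Lagrangians in hyperk\"ahler manifolds}\label{se:HK}

We first show that the germs $X_P$ appear along components of singular
fibers of Lagrangian fibrations. We then exhibit a compact example where
the hypothesis of Proposition~\ref{pro:res} is satisfied.

\subsection{Components of singular fibers}\label{sse:fiber}

Let $X$ be a connected symplectic manifold of dimension $2n$. Let
$f\colon X\to B$ be a proper surjective map onto a manifold of dimension
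$n$, whose general fibers are connected and Lagrangian.

\begin{proposition}\label{pro:model}
Let $L\subset f^{-1}(b_0)$ be a submanifold isomorphic to $L_{t^0}$, with
$t^0$ non-resonant. Assume that $f$ is a submersion at some point of $L$.
Then $L$ is Lagrangian, and $(X,L)$ is symplectomorphic to $(X_P,L)$ for
some $P$ with $t(0)=t^0$.
\end{proposition}

\begin{proof}
We replace $B$ by a small ball around $b_0$. Let $j\colon N\to L$ be the
quotient map.

\smallskip\noindent (a) Functions on $B$ Poisson commute on $X$, and
their flows are complete since $f$ is proper. So the vector group
$T^*_bB$ acts on $f^{-1}(b)$. As $L$ is an irreducible component of its
fiber, it is preserved by $T^*_{b_0}B$. We get a map
\[
T^*_{b_0}B\to H^0(L,TL),
\]
which is injective by the submersion assumption. A vector field on $N$
invariant by $t^0$ has weight zero, by non-resonance. Hence
$H^0(L,TL)=\Lie\T$, and the above map is bijective. In particular $L$ is
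Lagrangian, and $f$ is a submersion at $o=j(1,\dots,1)$.

Choose a section $\sigma$ of $f$ through $o$. The map $T^*B\to X$ given by
$(b,\alpha)\mapsto\alpha\cdot\sigma(b)$ is a local isomorphism.
Therefore any $\alpha_0\in T^*_{b_0}B$ fixing $o$ extends to a
holomorphic $1$-form $\alpha$ such that $\alpha(b)$ fixes $\sigma(b)$. A
smooth fiber is a single orbit of a commutative group, so $\alpha$ acts
trivially on it. By density, $\alpha$ acts trivially on $X$. This action
changes the symplectic form by $\pm f^*d\alpha$, so $\alpha$ is closed.

Apply this to $2\pi i\,x_k\partial_{x_k}$ for $1\leq k\leq n$, and to
$\sum_k(\log t^0_k)\,x_k\partial_{x_k}$. We obtain $1$-forms
$2\pi i\,d\mu_k$ and $dP$, with $\mu_k$ and $P$ vanishing at $b_0$. The
$\mu_k$ are coordinates on $B$, and they form the moment map of an action
of $\T$ on $X$ for which $j$ is equivariant. Moreover $t(0)=t^0$, and the
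time-one flow of $P(\mu)$ on $X$ is the identity.

\smallskip\noindent (b) Cover $N$ by the standard charts
$N_1,\dots,N_n$, each isomorphic to $\C^\times\times\C^{n-1}$. They are
Stein. Weinstein's theorem therefore holds along $N_k$, by the tubular
neighborhood theorem of~\cite{DG60} and Moser's argument. By averaging,
it holds equivariantly for the compact torus of $\T$. So $j|_{N_k}$
extends to an equivariant local symplectomorphism $J_k$ from a
neighborhood of $N_k$ in $M$ to $X$. It respects the moment maps.

Near the zero section of $T^*\T$ we can write $J_1=J_k\circ\chi_k$, where
$\chi_k$ is equivariant, preserves $\mu$, and fixes $\T$ pointwise. Thus
\[
\chi_k(x,\mu)=(x\exp\beta(\mu),\mu)
\]
for a $\C^n$-valued germ $\beta$ with $\beta(0)=0$. As $\chi_k$ is
symplectic, $\sum\beta_i\,d\mu_i$ is closed. Hence $\chi_k=\phi_{Q_k}$ for
some $Q_k\in\C\{\mu\}$ vanishing to second order, and $\chi_k$ extends to
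a neighborhood of $N$. The maps $J_k\circ\phi_{Q_k}$ agree near $\T$, and
thus near each $N_k\cap N_l$. They glue to a local symplectomorphism
$J\colon(M,N)\to(X,L)$ which extends $j$ and respects $\mu$.

By (a) we have $J\circ\phi_P=J$. The induced map $X_P\to X$ is a local
symplectomorphism which is injective on the compact set $L$. It is
therefore an isomorphism of germs.
\end{proof}

\subsection{An elliptic K3 surface}

Fix $n\geq2$, and consider the lattice $\Z E\oplus\Z R$ with
\[
E^2=0,\qquad E\cdot R=n,\qquad R^2=-2 .
\]
It is the Picard lattice of the very general member $S$ of an
$18$-dimensional family of projective K3 surfaces
(see~\cite[\S2]{Mor84}). Its only classes of square $-2$ are $\pm R$. Up
to a sign and a reflection, we may assume that $E$ is nef. Then $R$ is
the class of a smooth rational curve, still denoted by $R$. The pencil
$|E|$ is an elliptic fibration $S\to\PP^1$, whose fibers $E_s$ are
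integral since they contain no $(-2)$-curve.

If the fibration were isotrivial, its singular fibers would be twelve
cuspidal curves. Its Jacobian would then have an equation
$y^2=x^3+g(s)$ with $\deg g=12$, and such surfaces depend on only $9$
moduli. We can therefore choose $S$ so that the fibration is not
isotrivial.

Let $U\subset\PP^1$ be the Zariski open set where $E_s$ is smooth and
transversal to $R$. For $s\in U$, write $E_s\cap R=\{y_1,\dots,y_n\}$ and
consider the bundle of lines
\[
L(s)=\PP\bigl(\sho_{E_s}(-y_1)\oplus\cdots\oplus\sho_{E_s}(-y_n)\bigr).
\]

\begin{lemma}\label{lem:K3}
The set of $s\in U$ for which $L(s)$ is resonant is countable and dense.
\end{lemma}

\begin{proof}
Let $D\to\PP^1$ be the Galois closure of $R\to\PP^1$, and set
$S_D=S\times_{\PP^1}D$. This is a local complete intersection with
isolated singularities, hence a normal surface. Its fibers over $D$ are
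integral, and the preimage of $R$ consists of $n$ sections
$y_1,\dots,y_n$. Since $R$ is contractible, these sections are contracted
by a generically finite morphism. So their intersection matrix, in the
sense of Mumford, is negative definite.

If $\sum m_iy_i$ is principal on the generic fiber, it is linearly
equivalent to a combination of fibers. Its square is then zero, so all
the $m_i$ vanish. Hence each nontrivial relation between the classes
$y_i-y_1$ holds on only finitely many fibers. This gives countability.

For density we use the argument of Manin's theorem of the
kernel~\cite{Man63}. Near $s_0\in U$, write $E_s=\C/(\Z+\tau(s)\Z)$, and
represent $y_2-y_1$ by a holomorphic function $v(s)$. Write
$v(s_0)=\alpha\tau(s_0)+\beta$ with $\alpha,\beta\in\R$. Suppose that
$v-\alpha\tau-\beta$ vanishes identically. By analytic continuation,
$y_2-y_1$ is a flat section of the local system $H_1(E_s;\R/\Z)$ on the
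preimage of $U$ in $D$. As the fibration is not isotrivial, the monodromy
group has finite index in $SL_2(\Z)$. So $y_2-y_1$ is torsion, which we
have just excluded. Thus $v-\alpha\tau-\beta$ is not identically zero.
Approximating $\alpha$ and $\beta$ by rational numbers and using
Hurwitz's theorem, we find $s$ arbitrarily close to $s_0$ where $y_2-y_1$
is torsion.
\end{proof}

\subsection{Moduli of sheaves}

Fix a general polarization of $S$. Let $X$ be the moduli space of stable
one-dimensional sheaves $\shf$ on $S$ with $c_1(\shf)=E+R$ and
$\chi(\shf)=1$. The Mukai vector is primitive, of square $2n-2$.
By~\cite{Muk84} and~\cite[Theorem~8.1]{Yos01}, $X$ is a projective
irreducible symplectic manifold, deformation equivalent to the Hilbert
scheme $S^{[n]}$. The system $|E+R|$ is base point free, and its general
member is a smooth curve of genus $n$. The support map
\[
f\colon X\to|E+R|\simeq\PP^n
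\]
is a Lagrangian fibration, whose general fibers are the Jacobians of
these curves (see~\cite{Muk84,Bea91}). Since $\chi(\shf)=1$, stability
means that every proper subsheaf has $\chi\leq0$.

\begin{lemma}\label{lem:emb}
For $s\in U$ there is a closed embedding $L(s)\to f^{-1}(E_s+R)$,
depending holomorphically on $s$. The map $f$ is a submersion at a
general point of its image.
\end{lemma}

\begin{proof}
For $y\in E_s$, set $\shn_y=\sho_{E_s}(y)$, and consider the non-split
extensions of sheaves on $S$
\begin{equation}\label{eq:ext}
0\to\sho_R(-1)\to\shf\to\shn_y\to0 .
\end{equation}
As $E_s$ and $R$ are transversal, $\Ext^1(\shn_y,\sho_R(-1))$ is the sum
of the fibers of $\shn_y^{-1}$ at $y_1,\dots,y_n$, each tensored by a
line independent of $y$. As $y$ varies, these spaces form the bundle
$\bigoplus\sho_{E_s}(-y_i)$. So the extensions \eqref{eq:ext}, up to
scalars, form a flat family over $L(s)$. The construction works in
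families over $U$.

Let $\shf'\subset\shf$ have $\chi(\shf')\geq1$. Then $\shf'$ surjects
onto $\shn_y$, and its intersection with $\sho_R(-1)$ has $\chi=0$. This
intersection is nonzero because \eqref{eq:ext} does not split. It is
therefore $\sho_R(-1)$, and $\shf'=\shf$. Hence $\shf$ is stable, and we
get a morphism $L(s)\to X$.

Since $\Hom(\sho_R(-1),\shn_y)=0$, the subsheaf $\sho_R(-1)$ is
determined by $\shf$. So is $y$, and so is the extension class up to a
scalar, as both ends of \eqref{eq:ext} are simple. The same argument
applies over $\C[\varepsilon]/(\varepsilon^2)$. The morphism is thus a
closed embedding.

When all $n$ components of the extension class are nonzero, $\shf$ is a
line bundle on the nodal curve $E_s+R$. Line bundles extend along any
deformation of a curve, so $f$ is a submersion at $\shf$.
\end{proof}

\begin{theorem}\label{th:HK}
Let $n\geq2$, and let $X$ be the above projective hyperk\"ahler manifold
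of $K3^{[n]}$-type. For all but countably many $s\in U$, the Lagrangian
submanifold $L(s)\subset X$ does not satisfy the formal principle. More
precisely, there is a Lagrangian embedding $L(s)\subset X'$ such that
$(X',L(s))$ is formally symplectomorphic, but not biholomorphic, to
$(X,L(s))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K3}, we may assume that $L(s)$ is non-resonant. By
Lemma~\ref{lem:emb} and Proposition~\ref{pro:model}, we can identify the
germ of $X$ along $L(s)$ with some $X_P$, where $t(0)$ is non-resonant.

Let $s'$ be close to $s$. Each fiber $\PP^{n-1}$ of $L(s')\to E_{s'}$ is
close to a fiber of $L(s)\to E_s$. So it lifts to a compact submanifold
of $M=T^*\C^\times\times T^*\PP^{n-1}$. This lift must be the product of
a point with the zero section of $T^*\PP^{n-1}$. The function $\mu_1$ has
a constant value $c$ on $L(s')$. Therefore $L(s')$ is contained in, and
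hence equal to, the quotient of $\{\mu_1=c\}\times\PP^{n-1}$ by $\phi_P$.
In other words,
\[
L(s')\simeq L_{t(b)}\qquad\text{for }b=(c,0,\dots,0),
\]
and $b\to0$ as $s'\to s$. By the density statement of
Lemma~\ref{lem:K3}, the origin is a limit of resonant points.
Proposition~\ref{pro:res} now applies.
\end{proof}

\section{A Fano example}\label{se:Fano}

So far the dynamics was carried by a loop in an elliptic curve. Here we
let a Hamiltonian vary the complex structure of a cubic surface instead.
In this section $N=\PP^1\times\PP^1$ and $M=T^*N$.

\subsection{Two formally conjugate Hamiltonians}

For $\nu\geq1$, define $\gamma_\nu=(p_\nu,q_\nu)\in\Z^2$ by
$p_\nu+q_\nu\sqrt2=(3+2\sqrt2)^\nu$. The integers $p_\nu$ increase, while
the numbers $\varepsilon_\nu=p_\nu-q_\nu\sqrt2$ decrease to $0$. Set
\[
P=\mu_1-\sqrt2\,\mu_2+\mu_1\mu_2,\qquad
P'=P+\sum_{\nu\geq1}e^{\gamma_\nu}.
\]
Both functions are holomorphic near $N$ and vanish on it.

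\begin{lemma}\label{lem:ham}
\begin{itemize}
\item[(i)] There is a formal symplectomorphism $g$ of $(M,N)$, inducing
the identity on $N$, such that $P'=gP$.
\item[(ii)] If $F$ is holomorphic near $N$ and $\{P',F\}=0$, then $F$ is
a function of $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\gamma_\nu$ generate a positive semigroup $\Gamma$. Since $\sqrt2$
is irrational, $\partial_\gamma P(0)\neq0$ for all $\gamma\neq0$. So (i)
follows from Lemma~\ref{lem:remove}~(ii).

Let $F$ be as in (ii). By \eqref{eq:mult}, $F_0=g^{-1}F$ belongs to
$\C[[\mu]]$. Hence $F=F_0+\sum_{\gamma\in\Gamma}F_\gamma e^\gamma$. By
Lemma~\ref{lem:coef}, all the coefficients converge on a common polydisc.

The element $\gamma_\nu$ is not a sum of two or more generators. Indeed,
comparing first coordinates, these would have indices smaller than $\nu$.
Then $\varepsilon_\nu$ would be a sum of numbers larger than itself. The
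component of weight $\gamma_\nu$ of the equation $\{P',F\}=0$ is
therefore
\[
(\partial_{\gamma_\nu}P)\,F_{\gamma_\nu}=\partial_{\gamma_\nu}F_0 .
\]
So both $dP$ and $dF_0$ kill the vector $\gamma_\nu$ along the line
\[
\partial_{\gamma_\nu}P=\varepsilon_\nu+q_\nu\mu_1+p_\nu\mu_2=0 .
\]
These lines avoid the origin, and their distance to it tends to zero.
Hence $dP\wedge dF_0=0$ identically. As $dP(0)\neq0$, we have
$F_0=\varphi(P)$ for a convergent series $\varphi$. Thus
$F=gF_0=\varphi(P')$.
\end{proof}

\subsection{Reduction along a family of cubic surfaces}

Let $s\colon\shz\to D$ be a smooth family of cubic surfaces $Z_s$ over a
disc centered at $0$, whose Kodaira--Spencer class vanishes nowhere. We
use the following result of~\cite{Mal21,HLS22}: for any smooth cubic
surface $Z$,
\begin{equation}\label{eq:cubic}
H^0(Z,\Sym^kTZ)=0\qquad\text{for all }k\geq1 .
\end{equation}

\begin{lemma}\label{lem:const}
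For each $s\in D$, a holomorphic function on a connected neighborhood of
the zero section of $T^*\shz|_{Z_s}$ is constant.
\end{lemma}

\begin{proof}
Expanding along the fibers, it is enough to show that any section
$\sigma$ of $\Sym^k(T\shz|_{Z_s})$ vanishes for $k\geq1$. This bundle has
a filtration with graded pieces $\Sym^jTZ_s$, for $0\leq j\leq k$. The
piece with $j=0$ is a quotient, given by contraction with $ds^k$. By
\eqref{eq:cubic}, if $\sigma\neq0$ then its contraction with $ds^k$ is a
nonzero constant. Its contraction with $ds^{k-1}$ then lifts a nonzero
multiple of $\partial_s$ to $T\shz|_{Z_s}$. This contradicts the
assumption on the Kodaira--Spencer class.
\end{proof}

Let $H$ be a holomorphic function near $N\subset M$, vanishing on $N$.
Set $L=Z_0\times N$. Near $L$, consider the smooth hypersurface
\[
C_H=\{s=H\}\subset T^*\shz\times M .
\]
Its characteristic foliation is generated by $\xi=\xi_H-\xi_s$, and
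$-\xi_s$ acts on $T^*\shz$ as translation by $ds$. Choose a $C^\infty$
vector field $v$ of type $(1,0)$ on $\shz$ with $v(s)=1$. Along the flow
of $\xi$, the symbol of $v$ increases by the complex time. Its zero set
is therefore a $C^\infty$ transversal to the foliation, and it contains
$L$. So a neighborhood of $L$ in $C_H$ has a Hausdorff leaf space $X_H$,
with discs as leaves. This is a holomorphic symplectic manifold of
dimension $8$, which contains $L$ as a Lagrangian submanifold. The
sheaves of holomorphic and of formal functions on $(X_H,L)$ are the
kernels of $\xi$ on the corresponding sheaves on $(C_H,L)$.

\begin{proposition}\label{pro:red}
\begin{itemize}
\item[(i)] The holomorphic functions on $(X_H,L)$ are identified with the
holomorphic functions $F$ on $(M,N)$ such that $\{H,F\}=0$.
\item[(ii)] Let $g$ be a formal symplectomorphism of $(M,N)$. Then
$(X_H,L)$ and $(X_{H'},L)$ are formally symplectomorphic whenever $H'=gH$
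is holomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
The projection $C_H\to M$ is a submersion, whose fiber over $m$ is
$T^*\shz|_{Z_{H(m)}}$. By Lemma~\ref{lem:const}, every holomorphic
function on $(C_H,L)$ comes from $M$. On such a function $\xi$ acts as
$\xi_H$, which gives (i).

For (ii), the product of $g$ with the identity of $T^*\shz$ identifies
the completions of $C_H$ and $C_{H'}$ along $L$. It respects the
$2$-forms and the characteristic vector fields.
\end{proof}

\begin{theorem}\label{th:Fano}
Let $L$ be the product of a smooth cubic surface with
$\PP^1\times\PP^1$. The Lagrangian germs $(X_P,L)$ and $(X_{P'},L)$ are
formally symplectomorphic, but not biholomorphic.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:ham}~(i) and
Proposition~\ref{pro:red}~(ii). By Proposition~\ref{pro:red}~(i), the
functions $\mu_1,\mu_2$ give $r(X_P,L)\geq2$. By
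Lemma~\ref{lem:ham}~(ii), we have $r(X_{P'},L)=1$.
\end{proof}

\begin{remark}
Of the cubic surface we used only \eqref{eq:cubic} and the existence of a
nontrivial deformation. It can thus be replaced by a curve of genus at
least $2$.
\end{remark}

\subsection{Legendrian lift}

We finally lift $L$ to a contactification of $X_H$
(cf.~\cite[\S2]{DK11}). Let $\theta$ now denote the canonical $1$-form of
$T^*\shz\times M$, and let $y$ be the coordinate of $\C$. On
$C_H\times\C$, set
\[
\alpha=dy+\theta,\qquad\widetilde\xi=\xi-\theta(\xi_H)\,\partial_y .
\]
Since $\theta(\xi_s)=0$, the field $\widetilde\xi$ lies in the kernels of
$\alpha$ and of $d\alpha$. As above, it has a leaf space $Y_H$ near
$L\times\{0\}$. The form $\alpha$ descends to a contact form on $Y_H$,
for which $L$ is Legendrian.

\begin{theorem}\label{th:Leg}
The Legendrian germs $(Y_P,L)$ and $(Y_{P'},L)$ are formally isomorphic,
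compatibly with the contact forms, but are not biholomorphic.
\end{theorem}

\begin{proof}
(a) View $g$ from Lemma~\ref{lem:ham} as a formal map $\hat g$ of $M$,
with $\hat g^*P=P'$. The formal $1$-form $\hat g^*\theta-\theta$ on $M$
is closed, and its pull-back to $N$ is zero. By the Poincar\'e lemma
along the fibers of $M\to N$, it equals $dW$ for a formal function $W$
vanishing on $N$. The formal map
\begin{equation}\label{eq:lift}
(m,y)\mapsto(\hat g(m),\,y-W(m))
\end{equation}
preserves $dy+\theta$ and $\partial_y$, and pulls back $P$ to $P'$. Its
product with the identity of $T^*\shz$ induces the required formal
isomorphism.

\smallskip\noindent (b) Let $H$ be $P$ or $P'$. By Lemma~\ref{lem:const},
a holomorphic function on $(Y_H,L)$ is a function $F$ on a neighborhood
of $N\times\{0\}$ in $M\times\C$ such that
\begin{equation}\label{eq:cont}
\xi_HF=\theta(\xi_H)\,\partial_yF .
\end{equation}
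We claim that every formal solution is independent of $y$. By
\eqref{eq:lift}, we may assume $H=P$. Then
$\theta(\xi_P)=\sum\mu_i\partial_{\mu_i}P$ is a nonzero function of $\mu$
vanishing on $N$, and \eqref{eq:cont} holds for each weight component of
$F$. In weight $\gamma\neq0$, the left hand side is multiplication by the
unit $\partial_\gamma P$, whereas the right hand side raises the order of
vanishing along $N\times\C$. So this component is zero. In weight $0$,
the equation says that $\partial_yF=0$. This proves the claim.

By Proposition~\ref{pro:red}~(i), it follows that $r(Y_H,L)=r(X_H,L)$.
These numbers differ for $H=P$ and $H=P'$, by the proof of
Theorem~\ref{th:Fano}.
\end{proof}

\end{document}
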